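\documentclass[aps,prd,preprint,tightenlines]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\ath}{\mathrm{artanh}\,}
\begin{document}

\title{The Best Possible Accuracy on Top Quark CP Violating\\
Dipole Couplings from $e^+e^-\to t\bar t$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find, at leading order, the best accuracy with which the complex electric
and weak dipole moments of the top quark can be determined from
$e^+e^-\to t\bar t$. For any beam polarization and any quantum measurement of
the pairs, the errors of the electric dipole moment obey
$(\Delta\re d/e)^{-2}+(\Delta\im d/e)^{-2}\le
8\pi\alpha^2\beta^3{\cal L}(1+{\cal P}_-{\cal P}_+)$,
and a similar limit holds for the weak moment. With fully polarized electrons,
ordinary top decays in which the down-type fermion is identified saturate the
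underlying inequality. At $\sqrt s=500$ GeV they reach both limits together
within $1\%$. For such beams we also solve the optimal observable problem
analytically in every decay channel. The errors of Zhou's analysis can be
reduced by a factor 1.3 with charm tagging and 1.75 with all decays identified,
but by no more than 1.8.
\end{abstract}
\maketitle

\section{Introduction}

An electric or weak dipole moment (EDM, WDM) of the top quark of observable
size would be a sign of CP violation beyond the Standard Model (SM). Both
moments affect the spins in $e^+e^-\to t\bar t$, and are best extracted with
optimal observables \cite{opt}. Zhou \cite{zhou} computed their covariance
numerically for hadronic-leptonic and purely hadronic events at 500 GeV. His
smallest errors are $(1.4$--$1.6)\times10^{-18}\,e$\,cm, for $50$ fb$^{-1}$ and
$10\%$ efficiency. Other studies use the lepton from one decay
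\cite{bern,janot}, the $bW^+\bar bW^-$ distribution \cite{durieux}, or dilepton
events \cite{khiem,perelstein}, several with detector simulation. The spin
density matrix is known analytically \cite{perelstein,lamba,altakach}. Each of
these analyses is at best optimal for the variables it records, which leaves
open how much better another measurement could be.

Ai {\it et al.} \cite{ai} addressed this question for $\tau$ pairs, with one
real coupling and unpolarized beams. They found that decays reach the quantum
Fisher information only in special regions of phase space, and for the EDM not
at all. Du {\it et al.} \cite{du} computed the classical information on the
complex $\tau$ WDM numerically, and noted that this does not establish the
quantum limit.

The new results of the present paper are:
(1) an explicit limit on the joint accuracy of the real and imaginary parts,
valid for all measurements and beam polarizations, Eqs.~(\ref{limit}) and
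(\ref{limit2});
(2) a proof that top decays, over their whole phase space, saturate
Eq.~(\ref{limit}) when the electrons are fully polarized, Eq.~(\ref{sat});
(3) the exact covariance of the optimal observables for such beams, at any
energy and in any decay channel, Eqs.~(\ref{info})--(\ref{closed});
(4) a sum rule, an upper bound and explicit observables for partially polarized
beams, Eqs.~(\ref{sumrule})--(\ref{simple}).

We use two known ideas. One is the trade-off between conjugate parameters of a
pure state and its saturation by rank-one measurements \cite{gm}, which we prove
in the form needed. The other is the hadronic top polarimeter of Tweedie
\cite{tweedie}, with its improvement by jet flavor tagging \cite{dong}.

\section{Calculations and Optimal Observables}

As in Ref.~\cite{zhou}, we add to the SM $Vt\bar t$ vertex ($V=\gamma,Z$) the
term $-ie(p_t-p_{\bar t})^\mu(-i\hat d^V)\gamma_5$, with $\hat d^V=d_t^V/e$
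complex and small. We work at tree level with narrow widths, SM decays and
massless light fermions. The top and antitop momenta are taken as known, and the
efficiency $\epsilon$ as constant.

Only $e^-_Le^+_R$ and $e^-_Re^+_L$ annihilate. We label them $\lambda=L,R$, or
$\lambda=-1,+1$. Photon and $Z$ exchange combine into the vector, axial and
dipole couplings
\begin{gather}
V_\lambda=\frac23+\kappa_\lambda\frac{1-\frac83s_W^2}{4s_Wc_W},\qquad
A_\lambda=-\frac{\kappa_\lambda}{4s_Wc_W},\qquad
D_\lambda=\hat d^\gamma+\kappa_\lambda\hat d^Z,\\
\kappa_\lambda=\xi+\lambda\eta,\qquad
\eta=-\frac{1}{4s_Wc_W}\frac{s}{s-m_Z^2},\qquad \xi=-(1-4s_W^2)\eta .
\end{gather}
Let $\hat{\bm z}$ be the electron direction, $\bm k$ the top direction and
$\beta$ the top velocity. The lepton current is proportional to
$\bm e_\lambda=(\hat{\bm x}+i\lambda\hat{\bm y})/\sqrt2$. In terms of
two-component spinors,
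\begin{gather}
\bar u\bm\gamma v=\sqrt s\,\chi^\dagger
[\bm\sigma-(1-\sqrt{1-\beta^2})\,\bm k(\bm k\cdot\bm\sigma)]\chi',\nonumber\\
\bar u\bm\gamma\gamma_5v=i\beta\sqrt s\,\chi^\dagger(\bm\sigma\times\bm k)\chi',
\qquad \bar u\gamma_5v=\sqrt s\,\chi^\dagger\chi'.
\end{gather}
The amplitude is therefore proportional to $\chi^\dagger\psi_\lambda\chi'$, with
\begin{gather}
\psi_\lambda=\bm a_\lambda\cdot\bm\sigma+\zeta_\lambda,\qquad
\zeta_\lambda=-i\sqrt s\,\beta\,(\bm k\cdot\bm e_\lambda)D_\lambda,\nonumber\\
\bm a_\lambda=V_\lambda[\bm e_\lambda-(1-\sqrt{1-\beta^2})
(\bm k\cdot\bm e_\lambda)\bm k]+i\beta A_\lambda\,\bm k\times\bm e_\lambda .
\label{amp}
\end{gather}
A $2\times2$ matrix $\psi$ stands for the spin state $(\psi\otimes1)|S\rangle$,
where $|S\rangle$ is the singlet. The scalar product is
$\frac12{\rm Tr}\,\psi^\dagger\psi'$. Equation (\ref{amp}) displays the familiar
CP selection rule: the SM produces the triplet and the dipoles produce the
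singlet. The cross section of the initial state $\lambda$ is
\begin{equation}
\frac{d\sigma_\lambda}{d\Omega}=\frac{3\alpha^2\beta}{s}
\left(|\bm a_\lambda|^2+|\zeta_\lambda|^2\right).
\label{xs}
\end{equation}

Let $w_\lambda$ be the probability of the state $\lambda$ in a run of integrated
luminosity ${\cal L}$. For longitudinal polarizations,
$w_\lambda=(1+\lambda P_{e^-})(1-\lambda P_{e^+})/4$. We define
\begin{equation}
\Lambda_\lambda=16\pi\alpha^2\beta^3\epsilon{\cal L}\,w_\lambda,\qquad
\Lambda=\Lambda_L+\Lambda_R\le
8\pi\alpha^2\beta^3\epsilon{\cal L}\,(1+{\cal P}_-{\cal P}_+),
\label{Lam}
\end{equation}
where ${\cal P}_\mp$ are the degrees of polarization of the two beams, in any
direction. For several runs the $\Lambda_\lambda$ add.

We first bound the accuracy of an arbitrary measurement. Suppose its outcomes
$j$ have probabilities $p_j+\delta p_j(D)$ to first order in $D=(D_L,D_R)$. Its
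Fisher information is the quadratic form $I(D)=\sum_j\delta p_j(D)^2/p_j$.

Let $R_{\lambda\lambda'}$ be the beam spin density matrix on the two
annihilating states. Its diagonal is $w_\lambda$, and its off-diagonal element
describes transverse polarization. Choose auxiliary vectors with
$\langle\lambda'|\lambda\rangle=R_{\lambda\lambda'}$. The direction and spins of
a pair are then described by a partial trace of the pure state
$\sum_\lambda\psi_\lambda(\bm k)\otimes|\lambda\rangle=\Psi_0+\Psi_D$. The
singlet part $\Psi_D$ is complex linear in $D$ and orthogonal to the triplet
part $\Psi_0$. Since
$\int d\Omega\,(\bm k\cdot\bm e_\lambda)(\bm k\cdot\bm e_{\lambda'})^*
=\frac{4\pi}3\delta_{\lambda\lambda'}$, the normalization (\ref{xs}) gives
\begin{equation}
\|\Psi_D\|^2=4\pi\alpha^2\beta^3\sum_\lambda w_\lambda|D_\lambda|^2 .
\label{norm}
\end{equation}

The number $N$ of pairs is Poisson distributed with mean
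$\epsilon{\cal L}\|\Psi_0\|^2+O(D^2)$, so it carries no information at first
order. At fixed $N$, the normalized state of the whole sample is
$\Phi_0+\Phi_D+O(D^2)$. Here $\Phi_D$ is complex linear in $D$, and
$\|\Phi_D\|^2=N\|\Psi_D\|^2/\|\Psi_0\|^2$ by orthogonality. For several runs
these norms squared add.

Any measurement, including a joint one on all pairs, is a set of positive
operators $E_j$ with $\sum_jE_j=1$. It has
$\delta p_j(D)=2\re\langle\Phi_0|E_j|\Phi_D\rangle$. By the Schwarz inequality,
\begin{equation}
\delta p_j(D)^2+\delta p_j(iD)^2=4|\langle\Phi_0|E_j|\Phi_D\rangle|^2
\le4p_j\langle\Phi_D|E_j|\Phi_D\rangle .
\end{equation}
Dividing by $p_j$, summing over $j$ and averaging over $N$, we obtain
\begin{equation}
I(D)+I(iD)\le\Lambda_L|D_L|^2+\Lambda_R|D_R|^2 .
\label{limit}
\end{equation}

Now take estimators that are unbiased to first order in the four real couplings.
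The point $(\hat d^\gamma,\hat d^Z)=(1,0)$ has $D=(1,1)$. The Cram\'er--Rao
inequality along $D$ and $iD$ gives $(\Delta\re\hat d^\gamma)^{-2}\le I(D)$ and
$(\Delta\im\hat d^\gamma)^{-2}\le I(iD)$. For the WDM we use
$(\hat d^\gamma,\hat d^Z)=(-\xi,1)$, which has $D=(-\eta,\eta)$. Hence
\begin{equation}
\frac1{(\Delta\re\hat d^\gamma)^2}+\frac1{(\Delta\im\hat d^\gamma)^2}\le\Lambda,
\qquad
\frac1{(\Delta\re\hat d^Z)^2}+\frac1{(\Delta\im\hat d^Z)^2}\le\eta^2\Lambda .
\label{limit2}
\end{equation}
If $\Delta_V$ is the root mean square of the errors of $\re\hat d^V$ and
$\im\hat d^V$, it follows that
\begin{equation}
\Delta_\gamma\ge\sqrt{2/\Lambda},\qquad \Delta_Z\ge\sqrt{2/\Lambda}\,/|\eta| .
\label{rms}
\end{equation}
The vectors $\bm a_\lambda$ have dropped out, so these limits do not depend on
the CP conserving couplings of the top quark.

We next include the decays. The decay matrix of the top quark is proportional to
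$1+\bm n\cdot\bm\sigma$, where $\bm n$ is the rest frame direction of the
charged lepton or down-type antiquark \cite{jk}. For the antitop, $\bm n$ is
minus the corresponding direction. Summing over whatever is not observed gives
$1+\bm h\cdot\bm\sigma$, where $\bm h$ is the mean of $\bm n$ for an unpolarized
top, given the observed data.

We write $q=|\bm h|$ and call a decay {\it resolved} if $q=1$. Leptonic decays
are resolved, and so are hadronic decays whose down-type jet is identified. By
rotational invariance, $\bm h$ is isotropic for an unpolarized top. Below,
$\langle\cdots\rangle$ denotes the isotropic average over the vectors
$\bm h_1,\bm h_2$ of $t$ and $\bar t$.

From here on the beams are longitudinally polarized, unless stated otherwise. We
can then take $\bm k=(\sin\theta,0,\cos\theta)$ and
$\bm e_\theta=\hat{\bm y}\times\bm k$. This gives
$\bm a_\lambda=\bm u_\lambda+iv_\lambda\hat{\bm y}$, where (dropping the index)
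\begin{equation}
\sqrt2\,\bm u=(V\cos\theta+\lambda\beta A)\,\bm e_\theta
+V\sqrt{1-\beta^2}\sin\theta\,\bm k,\qquad
\sqrt2\,v=\lambda V+\beta A\cos\theta .
\end{equation}
Let $\hat{\bm a}=\bm a/|\bm a|$. The top polarization is
$\bm P=i\hat{\bm a}\times\hat{\bm a}^*$. It is orthogonal to $\hat{\bm a}$, and
$P^2=1-C^2$ with
\begin{equation}
C=-\hat{\bm a}\cdot\hat{\bm a}=
\frac{\beta^2(V^2-A^2)\sin^2\theta}
{V^2(2-\beta^2\sin^2\theta)+\beta^2A^2(1+\cos^2\theta)+4\lambda\beta VA\cos\theta}.
\end{equation}
The event distribution is $\sum_\lambda\frac12w_\lambda{\rm Tr}
[\psi_\lambda^\dagger(1+\bm h_1\cdot\bm\sigma)\psi_\lambda
(1-\bm h_2\cdot\bm\sigma)]$. To first order it equals
\begin{equation}
\Sigma_0+\sqrt{2s}\,\beta\sin\theta\sum_\lambda w_\lambda|\bm a_\lambda|
\,(\re D_\lambda\,\im T_\lambda+\im D_\lambda\,\re T_\lambda),\qquad
\Sigma_0=\sum_\lambda w_\lambda|\bm a_\lambda|^2p_\lambda,
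\label{dist}
\end{equation}
where
\begin{align}
p&=1+\bm P\cdot(\bm h_1+\bm h_2)+\bm h_1\cdot\bm h_2
-2\re[(\hat{\bm a}\cdot\bm h_1)(\hat{\bm a}^*\cdot\bm h_2)],\nonumber\\
T&=\hat{\bm a}^*\cdot(\bm h_1-\bm h_2-i\,\bm h_1\times\bm h_2).
\label{pT}
\end{align}
The optimal observable for a coupling is its coefficient in Eq.~(\ref{dist})
divided by $\Sigma_0$. For large samples, the means of these observables
determine the couplings with covariance matrix $I^{-1}$ \cite{opt}.

Consider a fully polarized electron beam, so that only one $\lambda$
contributes. We show below that $\langle T^2/p\rangle$ is real, which makes
$\re D_\lambda$ and $\im D_\lambda$ uncorrelated. Define $X$ and $Y$ by
$\langle|T|^2/p\rangle=X$ and $\langle T^2/p\rangle=-CY$. By Eqs.~(\ref{xs}) and
(\ref{dist}), the information on the two parts is
\begin{equation}
I_{\rm Re,\,Im}=\Lambda_\lambda F_\pm,\qquad
F_\pm=\tfrac12\,\overline{X\pm CY},
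\label{info}
\end{equation}
where the bar is the average with weight $\frac34\sin^2\theta\,d\cos\theta$.

To calculate $X$ and $Y$, fix $\bm h_1$ and let $z$ be its component along
$\bm P$. Put $\rho=1+Pz$ and write $p=\rho(1+\bm r\cdot\bm h_2)$ and
$T=m_0+\bm m\cdot\bm h_2$. From Eq.~(\ref{pT}),
\begin{equation}
m_0=\hat{\bm a}^*\cdot\bm h_1,\qquad
\bm m=-\hat{\bm a}^*-i\,\hat{\bm a}^*\times\bm h_1,\qquad
\rho\,\bm r=\bm P+\bm h_1-2\re(m_0\hat{\bm a}).
\end{equation}
These quantities satisfy
\begin{align}
\rho^2(1-r^2)&=C^2(1-q_1^2), & \bm r\cdot\bm m&=m_0,\nonumber\\
|\bm m|^2&=1+q_1^2+2Pz-|m_0|^2, & \bm m\cdot\bm m&=m_0^2-C(1-q_1^2).
\label{ident}
\end{align}
The first relation is the determinant of
$(\hat{\bm a}^*\cdot\bm\sigma)(1+\bm h_1\cdot\bm\sigma)(\hat{\bm a}\cdot\bm\sigma)
=\rho(1-\bm r\cdot\bm\sigma)$. The other three follow by expanding the products
and using $\bm P\cdot\hat{\bm a}^*=0$.

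Decompose $\bm h_2$ and $\bm m$ along and across $\bm r$. The second relation
gives
\begin{equation}
T=m_0(1+rh_\parallel)+m_0\frac{1-r^2}{r}h_\parallel+\bm m_\perp\cdot\bm h_\perp .
\end{equation}
The three terms are orthogonal under the average over $\bm h_2$ with weight
$1/(1+rh_\parallel)$. Their squares require the functions
\begin{align}
f(y)&=\frac14\int_{-1}^1\frac{(1-x^2)dx}{1+yx}
=\frac{y-(1-y^2)\ath y}{2y^3}=\sum_{k\ge0}\frac{y^{2k}}{(2k+1)(2k+3)},\nonumber\\
g(y)&=\frac12\int_{-1}^1\frac{x^2dx}{1+yx}=\frac{\ath y-y}{y^3}.
\label{fg}
\end{align}
The weighted mean of $h_\parallel^2$ is $\nu_\parallel=q_2^2g(q_2r)$. That of
each transverse component squared is $\nu_\perp=q_2^2f(q_2r)$.

By Eq.~(\ref{ident}), $r$ depends on the direction of $\bm h_1$ only through
$z$. The average over the azimuth of $\bm h_1$ about $\bm P$ therefore replaces
$|m_0|^2$ by $(q_1^2-z^2)/2$ and $m_0^2$ by $-C(q_1^2-z^2)/2$. The result is
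\begin{align}
X&=\int_{-q_1}^{q_1}\frac{dz}{2q_1\rho}\left\{\frac{q_1^2-z^2}2
\left[1+\frac{(1-r^2)^2\nu_\parallel-(1+r^2)\nu_\perp}{r^2}\right]
+(1+q_1^2+2Pz)\nu_\perp\right\},\nonumber\\
Y&=\int_{-q_1}^{q_1}\frac{dz}{2q_1\rho}\left\{\frac{q_1^2-z^2}2
\left[1+\frac{(1-r^2)^2\nu_\parallel-(1-r^2)\nu_\perp}{r^2}\right]
+(1-q_1^2)\nu_\perp\right\}.
\label{XY}
\end{align}
This holds for every decay channel and every flavor tagger, which enter only
through the distribution of $q_1$ and $q_2$. If one decay is resolved, then
$q_1=r=1$ and the integrals are elementary:
\begin{equation}
X=f(P)+[1-f(P)]\,\mu(q_2),\qquad Y=f(P),\qquad
\mu(q)=1-\frac{1-q^2}{q}\ath q .
\label{closed}
\end{equation}

If both decays are resolved, then $\mu=1$ and $X=1$, so that
\begin{equation}
I_{\rm Re,\,Im}=\tfrac12\Lambda_\lambda(1\pm\delta_\lambda),\qquad
\delta_\lambda=\overline{Cf(P)},\qquad
I_{\rm Re}+I_{\rm Im}=\Lambda_\lambda .
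\label{sat}
\end{equation}
Thus Eq.~(\ref{limit}) is an equality for resolved decays. No measurement can
lower one of the two errors without raising the other.

The information is also shared almost equally. The series in Eq.~(\ref{fg})
gives $3f(P)\le\ath(P)/P$. With $P=\tanh t$, the inequality $t\le\sinh t$ gives
$\ath(P)/P\le1/|C|$. Hence $|C|f(P)\le1/3$ and $|\delta_\lambda|\le1/3$.

Two runs with opposite helicities give
\begin{equation}
\hat d^\gamma=2s_W^2D_L+(1-2s_W^2)D_R,\qquad \hat d^Z=\frac{D_L-D_R}{2|\eta|},
\label{sep}
\end{equation}
where each $D_\lambda$ has mean square error
$2/[\Lambda_\lambda(1-\delta_\lambda^2)]$ per real component. Choose
$\Lambda_L=2s_W^2\Lambda$ for the EDM, or $\Lambda_L=\Lambda/2$ for the WDM. The
corresponding limit (\ref{rms}) is then reached within the factor
$\max_\lambda(1-\delta_\lambda^2)^{-1/2}\le\sqrt{9/8}$, at any energy.

The situation is different for a single real coupling. Any triplet vector can be
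rephased so that $\hat{\bm a}\cdot\hat{\bm a}$ is real. For any pure state
$\bm a\cdot\bm\sigma+\zeta$, resolved decays therefore yield an information of
at most $2|\zeta|^2(1+|C|f)\le\frac83|\zeta|^2$. Mixing states and discarding
data cannot increase the information. With Eq.~(\ref{norm}), every analysis of
the decays obeys
\begin{equation}
I(D)\le\tfrac23\left(\Lambda_L|D_L|^2+\Lambda_R|D_R|^2\right),
\end{equation}
for any beam polarization, including transverse. For a pure state the bracket is
the quantum Fisher information. This explains why Eq.~(\ref{sat}) does not
conflict with Ref.~\cite{ai}: what the decays lose on the real part, they gain
on the imaginary part.

We finally consider partially polarized and unpolarized beams. Let $I_\lambda$
be the sum of the diagonal elements of $I$ for $\re D_\lambda$ and
$\im D_\lambda$. The quantities $p_\lambda$, $T_\lambda$ and
$p_S=1-\bm h_1\cdot\bm h_2$ are matrix elements of the positive decay operator
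in the triplet and singlet states. Hence $|T_\lambda|^2\le p_\lambda p_S$. This
is an equality for two resolved decays, where the operator has rank one. For a
single run, Eq.~(\ref{dist}) then gives
\begin{equation}
\frac{I_L}{\Lambda_L}+\frac{I_R}{\Lambda_R}
=\overline{\Big\langle\frac{\sum_\lambda w_\lambda|\bm a_\lambda|^2|T_\lambda|^2}
{\Sigma_0}\Big\rangle}\le\langle p_S\rangle=1 ,
\label{sumrule}
\end{equation}
with equality for resolved decays.

The same proof applies to any measurement that records $\bm k$ and acts on the
spins of one pair at a time. At any longitudinal polarization, no such
measurement has a larger information matrix than resolved decays. For
unpolarized beams they give $I_L+I_R=\Lambda/2$, exactly half of what fully
polarized electrons give with the same number of events.

Next take two runs of equal luminosity, with
$w_{L,R}=W(1\pm{\cal P})/2$ in the first and the reverse in the second. Let $y$
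be the asymmetry between $|\bm a_L|^2p_L$ and $|\bm a_R|^2p_R$, that is, their
difference over their sum. Summed over the runs,
$\sum_\lambda w_\lambda^2|\bm a_\lambda|^2p_\lambda/\Sigma_0$ equals
$W[2-(1-{\cal P}^2)/(1-{\cal P}^2y^2)]$, which is at most $W(1+{\cal P}^2)$.
Every analysis of the decays therefore obeys
\begin{equation}
I_L+I_R\le\tfrac12(1+{\cal P}^2)\,\Lambda .
\label{peff}
\end{equation}

Simple observables give a guaranteed accuracy. At fixed $\theta$, the normalized
distribution has the form
\begin{equation}
(1+\bm P\cdot\bm h_1)(1+\bm P\cdot\bm h_2)+\bm h_1\cdot\Gamma\bm h_2
+\bm b\cdot(\bm h_1-\bm h_2)+\bm b'\cdot(\bm h_1\times\bm h_2).
\end{equation}
Here $\Gamma$ is symmetric, and $\bm b,\bm b'$ are linear in $D$. From now on
$\bm P$ and $C$ are averaged over $\lambda$ with weights
$w_\lambda|\bm a_\lambda|^2/n$, where $n=\sum_\lambda w_\lambda|\bm a_\lambda|^2$.
Let ${\cal N}=\langle\bm h\bm h^T/(1+\bm P\cdot\bm h)\rangle$, averaged also over
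the accepted decays, and take
\begin{equation}
O=\frac{\bm t\cdot{\cal N}^{-1}\bm h_1}{1+\bm P\cdot\bm h_1}
-\frac{\bm t\cdot{\cal N}^{-1}\bm h_2}{1+\bm P\cdot\bm h_2}.
\label{Osimple}
\end{equation}
Since $\langle\bm h_i\rangle=0$, its mean is $2\bm t\cdot\bm b$ and its variance
is $2\bm t\cdot({\cal N}^{-1}-\Gamma)\bm t$. Choosing
$\bm t=({\cal N}^{-1}-\Gamma)^{-1}\partial\bm b/\partial g$ for each real
coupling $g$ yields the information
$2\bm b\cdot({\cal N}^{-1}-\Gamma)^{-1}\bm b$ per event.

For real $D$, one has
$\bm b=-\sqrt{2s}\,\beta\sin\theta\,\hat{\bm y}
\sum_\lambda w_\lambda v_\lambda D_\lambda/n$.
The vector $\hat{\bm y}$ is an eigenvector of $\Gamma$ with eigenvalue $-C$. It
is also an eigenvector of ${\cal N}$, with eigenvalue $\nu$ equal to the mean of
$q^2f(qP)$. For a sample with branching ratio $B$,
\begin{equation}
I(D)\ge16\pi\alpha^2\beta^3\epsilon{\cal L}B\;
\overline{\frac Gn\Big(\sum_\lambda w_\lambda v_\lambda D_\lambda\Big)^2},
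\qquad G=\frac{2\nu}{1+\nu C}.
\label{simple}
\end{equation}
The best observable using the spin of only one, leptonically decaying, top gives
the right side with $G=f(P)$.

For a single $\lambda$ and imaginary $D$, $\bm b$ lies along $\bm u$, where the
eigenvalues are $C$ and $\nu$. Since $v^2$ and $\bm u^2$ equal
$|\bm a|^2(1\pm C)/2$, the observables (\ref{Osimple}) guarantee
\begin{equation}
F_\pm\ge\overline{\nu(1\pm C)/(1\pm\nu C)} .
\label{jj}
\end{equation}

\section{Results and Conclusions}

To compare with Ref.~\cite{zhou}, we take:
(1) $\sqrt s=500$ GeV, $m_t=176$ GeV and $\alpha=1/128.8$;
(2) ${\cal L}=50$ fb$^{-1}$, $\epsilon=0.1$ and unpolarized positrons;
(3) $W$ branching ratios of $0.214$ into $e,\mu$ and $0.678$ into hadrons;
(4) $s_W^2=0.225$ and $\omega=m_W^2/m_t^2=0.208$.
These values reproduce the cross sections of Ref.~\cite{zhou} to $1\%$, and give
$\Lambda^{-1/2}=0.607\times10^{-18}$ cm. Our numbers are evaluations of the
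formulas by hand, with a five-point Gauss rule in $\cos\theta$ and Simpson's
rule for the decay. No simulation is involved.

For an untagged hadronic decay, let $x$ and $x'=1+\omega-x$ be the two light jet
energies in units of $m_t/2$. Their directions satisfy
$1-\bm n\cdot\bm n'=2\omega/(xx')$. The vector $\bm h$ is the mean of $\bm n$ and
$\bm n'$ with weights $x(1-x)$ and $x'(1-x')$ \cite{tweedie}. Setting
$2x=1+\omega+(1-\omega)c$, one finds
\begin{equation}
1-q^2=\frac{4\omega(1-c^2)}{H^2},\qquad H=1+\omega-(1-\omega)c^2,
\end{equation}
with probability density $3H/(2+4\omega)$ on $0\le c\le1$. The mean of $\mu(q)$
is $0.311$, and $\nu\simeq0.140+0.012P^2+0.002P^4+0.001P^6$. The averages over
the production angle are
\begin{equation}
\overline{f}_L=0.472,\qquad\delta_L=0.092,\qquad
\overline{f}_R=0.479,\qquad\delta_R=0.075 .
\end{equation}

The covariance per event, called $c_{ii}$ in Ref.~\cite{zhou}, is
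$2s\beta^2F_\pm/[\frac12(3-\beta^2)V^2+\beta^2A^2]$. Table~\ref{t1} shows that
our formulas reproduce all eight of its numerical entries for polarized beams
within $2\%$. It also indicates that Eq.~(\ref{jj}) is almost exact for purely
hadronic events. Zhou noticed that left- and right-handed beams give the same
errors despite their different cross sections. The reason is that
$\Lambda_\lambda$ contains no SM coupling of the top quark.

Now suppose that the down-type jet is correctly identified in a fraction $\tau$
of the hadronic decays, independently of the kinematics. Half of these decays
contain a charm quark, so a pure charm tag of $80\%$ efficiency gives
$\tau=0.4$. The resolved and unresolved branching ratios are
$B_r=0.214+0.678\tau$ and $B_u=0.678(1-\tau)$. We add the values of $F_\pm$ from
Eqs.~(\ref{sat}), (\ref{closed}) and (\ref{jj}) with weights $B_r^2$, $2B_rB_u$
and $B_u^2$. Table~\ref{t2} gives the resulting errors for the simultaneous
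determination of all four couplings.

On the same events and with SM decays, observables built from momenta alone
cannot improve on the row $\tau=0$, apart from the small slack in
Eq.~(\ref{jj}). This covers the observables of
Refs.~\cite{zhou,bern,janot,durieux,khiem,perelstein}. The row $\tau=0.4$ is
equivalent to $45\%$ more luminosity than that row, and to $65\%$ more than
Ref.~\cite{zhou}. With all decays resolved, the errors lie $0.9\%$ (EDM) and
$0.4\%$ (WDM) above the limit for arbitrary measurements. Raising the energy at
fixed luminosity lowers that limit by at most $\beta^{-3/2}=1.7$.

For the linear collider polarizations $(P_{e^-},P_{e^+})=(\mp0.8,\pm0.3)$, we
share the same luminosity equally between the two settings. With $\tau=0.4$,
Eq.~(\ref{simple}) guarantees simultaneous errors of $1.25$ and
$1.75\times10^{-18}\,e$\,cm on $\re d_t^\gamma$ and $\re d_t^Z$. The best
single-lepton observables in hadronic-leptonic events, the class used in
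Ref.~\cite{bern}, give $2.4$ and $3.4\times10^{-18}\,e$\,cm under the same
assumptions.

These are statistical errors at parton level. Radiative corrections, backgrounds
and detector resolution are left out. Mistagging can be included through $q$ in
Eq.~(\ref{XY}), but is not in Table~\ref{t2}. For partially polarized beams we
have a sum rule and bounds, but no closed form for each element of $I$.

In conclusion, the joint accuracy on the complex dipole couplings in
$e^+e^-\to t\bar t$ is limited by the single quantity $\Lambda$ of
Eq.~(\ref{Lam}). Fully polarized electrons and resolved top decays reach this
limit. At a given energy and luminosity, further gains in this accuracy must
therefore come from beam polarization, efficiency and flavor identification.

\begin{table}[ht]
\caption{Covariances $c_{ii}$ for polarized electrons, in units of $10^4$
GeV$^2$. Our hadronic-leptonic entries are from Eq.~(\ref{closed}). Our purely
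hadronic entries are the lower bound (\ref{jj}).}
\label{t1}
\begin{ruledtabular}
\begin{tabular}{llcccc}
 & & \multicolumn{2}{c}{hadronic-leptonic} & \multicolumn{2}{c}{purely hadronic}\\
 & & Re & Im & Re & Im\\ \hline
$e^-_L$ & analytic & 9.74 & 7.28 & 4.81 & 3.43\\
        & numerical \cite{zhou} & 9.74 & 7.31 & 4.82 & 3.48\\
$e^-_R$ & analytic & 22.0 & 17.4 & 10.8 & 8.20\\
        & numerical \cite{zhou} & 22.2 & 17.4 & 10.9 & 8.23\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[ht]
\caption{Simultaneous $1\sigma$ errors in units of $10^{-18}\,e$\,cm. The first
two rows are computed from Tables I and IV of Ref.~\cite{zhou}. Rows two to six
share the luminosity equally between $e^-_L$ and $e^-_R$ and use
Eq.~(\ref{sep}). Decays to tau leptons are included only in the last two rows.}
\label{t2}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
 & $\re d_t^\gamma$ & $\im d_t^\gamma$ & rms & $\re d_t^Z$ & $\im d_t^Z$ & rms\\ \hline
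Ref.~\cite{zhou}, unpolarized & 4.62 & 2.15 & 3.60 & 2.92 & 6.10 & 4.78\\
Ref.~\cite{zhou}, polarized   & 1.41 & 1.62 & 1.52 & 2.27 & 2.61 & 2.44\\
$\tau=0$                      & 1.33 & 1.51 & 1.42 & 2.13 & 2.44 & 2.29\\
$\tau=0.4$                    & 1.12 & 1.25 & 1.18 & 1.79 & 2.01 & 1.90\\
$\tau=1$                      & 0.93 & 1.01 & 0.97 & 1.49 & 1.62 & 1.56\\
all decays resolved           & 0.83 & 0.90 & 0.866 & 1.33 & 1.45 & 1.391\\
any measurement, Eq.~(\ref{rms}) & & & $\ge0.859$ & & & $\ge1.386$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
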